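\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\sS{\mathsf{S}}

\begin{document}

\title{Total variation convergence and sharp rates for\\ fractional stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stochastic volatility model with stationary volatility and measurable drift either escapes to
infinity or converges in total variation from every initial condition. We deduce convergence under
dissipativity of any order, with optimal moment conditions. For log-Gaussian volatility the rate is
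exponential when the memory is short. When it is long, the worst-case rate is
$\exp(-(c+o(1))t^{2-2H}\log t)$, with an explicit constant $c$.
\end{abstract}

\section{Introduction}

Consider an asset whose log-price $L$ follows
$$
dL_t=\zeta(L_t,V_t)\,dt+V_t\,d\overline W_t,
$$
with a mean-reverting drift $\zeta$ and a stationary volatility $V$. In the fractional models of
\cite{cr,gjr},
\begin{equation}\label{frac}
V_t=\exp(J_t),\qquad J_t=\int_{-\infty}^tK(t-s)\,dB_s,
\end{equation}
where the Brownian motions $B$ and $\overline W$ may be correlated. The pair $(L,V)$ is then not
Markovian. For long-horizon investment problems one would still like to know whether it reaches
a steady state, and how fast.

Gerencs\'er and R\'asonyi \cite{gr} proved weak convergence to an invariant law, in any dimension
and without a rate. Their drift is twice differentiable in $x$ with bounded derivatives, and
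$\langle x,\zeta(x,v)\rangle\le-\alpha|x|^{1+\gamma}+\beta(1+|v|^\xi)$. For $\gamma=1$ they assume
$E|V_0|^{\max\{\xi,4\}}+E|L_0|^2<\infty$. For $0<\gamma<1$ they assume exponential moments of
$|V_0|^{\xi/\gamma}$ and $|L_0|$, which excludes \eqref{frac}.

The closest other results concern Markov chains in random environments, see also \cite{gr0,lt}.
Truquet \cite{truquet} obtained total variation convergence from a geometric drift condition whose
coefficients have logarithmic moments. Van Handel \cite{vh} characterized loss of memory when an
invariant law is already given. Exponential estimates for a fixed environment appear in
\cite{hafouta,llsw}. Averaged rates were proved by Lovas, R\'asonyi and Truquet \cite{lrt} for bounded
perturbations of contractions. They are of order $\exp(-cn/(\log n\log\log n))$ for
exponentially mixing environments and polynomial for polynomially mixing ones.

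The present paper makes three improvements on \cite{gr}.
First, we give a necessary and sufficient condition for convergence. The convergence is in total
variation, the drift need only be measurable and locally bounded, and $L_0$ is arbitrary.
Second, we cover all $\gamma>-1$ under a moment condition on $V$ that cannot be weakened.
Third, we bound the speed of convergence in \eqref{frac} for every kernel that gives H\"older
continuous paths. In the long-memory case we identify the optimal exponent, constant included.

The first result is a random-environment version of the classical Foguel alternative between
stability and sweeping \cite{lm}. The exponent in the third has the form known from
hard-wall and persistence estimates for Gaussian fields \cite{bdz,dm,ffm}. We borrow from that
literature the use of the equilibrium measure, and from \cite{gr} the idea of conditioning on $B$.

Section \ref{results} states the theorems. Section \ref{coupling} contains two abstract coupling
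arguments, which are applied to the model in Section \ref{proofs}.

\section{Results}\label{results}

We write $|\cdot|$ for Euclidean and operator norms and $\cL(\cdot)$ for laws. The total variation
norm $\|\cdot\|$ is normalized so that singular probabilities are at distance $2$. The letters $c,C$
denote positive constants that may change from line to line.

Let $B$ be the coordinate process on the two-sided $m$-dimensional Wiener space $(\Omega_0,P_0)$.
Put $\mathbf B_t=\Theta_t\omega:=(B_{t+s}-B_t)_{s\in\R}$, and let $\cG_t$ be the completed
$\sigma$-field generated by the increments of $B$ before $t$. Let $\mathcal V$ be the set of
invertible $d\times d$ matrices.

\begin{assumption}\label{env}
The processes $V_t\in\mathcal V$ and $\rho_t\in\R^{d\times m}$, $t\in\R$, are continuous and
adapted, and $I-\rho_t\rho_t^*$ is positive definite. There is a measurable $F$ with
$(V_t,\rho_t)=F(\mathbf B_t)$ for each $t$.
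\end{assumption}

\begin{assumption}\label{drift}
The Borel function $\zeta:\R^d\times\mathcal V\to\R^d$ is bounded on compact sets, and
$\langle x,\zeta(x,v)\rangle\le c(v)(1+|x|^2)$ with a locally bounded $c(\cdot)$.
\end{assumption}

The last inequality only serves to exclude explosion. Put $\Sigma_t:=V_t\sqrt{I-\rho_t\rho_t^*}$ and
$Z_t:=\int_0^tV_s\rho_s\,dB_s$. The model of \cite{gr} is
\begin{equation}\label{sde}
L_t=L_0+\int_0^t\zeta(L_s,V_s)\,ds+Z_t+\int_0^t\Sigma_s\,dW_s,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion independent of $(L_0,B)$. The dependence between $L_0$
and $B$ is arbitrary. For frozen $B=\omega$, equation \eqref{sde} has a weak solution that is unique
in law (Lemma \ref{kernels}). Its transition kernels are denoted by $Q_{s,t}=Q^\omega_{s,t}$.
\emph{Assumptions \ref{env} and \ref{drift} are in force in all statements about \eqref{sde}.}

\begin{theorem}\label{alt}
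Exactly one of the following holds.
\begin{itemize}
\item[(I)] There is a probability $\mu_\sharp$ on $\R^d\times\Omega_0$ such that, for every $L_0$,
$$
\Delta(t):=\|\cL(L_t,\mathbf B_t)-\mu_\sharp\|\to0,\qquad t\to\infty.
$$
If $\cL(L_0,\mathbf B_0)=\mu_\sharp$ then $\Delta\equiv0$. Moreover, almost surely,
$\|Q_{0,t}(x,\cdot)-Q_{0,t}(x',\cdot)\|\to0$ for all $x,x'$.
\item[(II)] For every $L_0$, $|L_t|\to\infty$ in probability.
\end{itemize}
\end{theorem}

The shifted paths of $V$ and $\rho$ are functions of $\mathbf B_t$. Hence (I) gives total variation
convergence of the triple studied in \cite{gr}. We next give a criterion for (I).

\begin{theorem}\label{moments}
Suppose that, for some $\alpha,\beta>0$, $\xi\ge2$ and $\gamma>-1$,
\begin{equation}\label{diss}
\langle x,\zeta(x,v)\rangle\le-\alpha|x|^{1+\gamma}+\beta(1+|v|^\xi),\qquad x\in\R^d,\ v\in\mathcal V.
\end{equation}
Put $F_n:=\int_n^{n+1}(1+|V_s|^\xi)\,ds$. If $\gamma\le1$, suppose also that
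\begin{equation}\label{mom}
E\big[F_0^{(1-\gamma)/2}\big]<\infty\quad(\gamma<1),\qquad\qquad E[\log F_0]<\infty\quad(\gamma=1).
\end{equation}
Then (I) holds.
\end{theorem}

In particular, $E|V_0|^\xi<\infty$ always suffices, so both main theorems of \cite{gr} are strengthened.
The case $\gamma=1$ is a continuous-time counterpart of \cite{truquet}. The range of $\gamma$ is
maximal, since $\zeta=0$ satisfies \eqref{diss} with $\gamma=-1$ and $\alpha=\beta$. The moment condition is optimal
in the following sense.

\begin{proposition}\label{sharp}
Let $d=1$, $\rho=0$, $-1<\gamma\le1$, $\xi\ge2$. The drift
$$
\zeta(x,v)=\operatorname{sgn}(x)\left[\frac{3(1+|v|^\xi)}{1+|x|}-(1+|x|)^\gamma\right]
$$
satisfies \eqref{diss}. Suppose that $F_{jN}$, $j\in\mathbb Z$, are independent for some $N\ge1$,
as happens when $V_t$ is a function of $B_t-B_{t-1}$. Then (I) holds if and only if \eqref{mom} does.
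\end{proposition}

For rates we specialize to log-Gaussian volatility with $q$ factors.

\begin{assumption}\label{gauss}
Let $K\in L^2(\R_+;\R^{q\times m})$ and define $J$ by the integral in \eqref{frac}. The covariance
matrix $\Gamma$ of $J_0$ is invertible, $E|J_h-J_0|^2\le Ch^{c}$ for $0<h\le1$, and
$$
|V_t|\le C\exp(\max_iJ^i_t),\qquad|\Sigma_t^{-1}|\le C\exp(-\min_iJ^i_t).
$$
The drift satisfies \eqref{diss} with $\gamma=1$, $\xi=4$, as well as
\begin{equation}\label{lip}
|\zeta(x,v)-\zeta(x',v)|\le C(1+|x-x'|).
\end{equation}
Finally, $E|L_0|^2<\infty$ and the conditional law of $L_0$ given $B$ is $\cG_0$-measurable.
\end{assumption}

This includes $V_t=\operatorname{diag}(e^{J_t^1},\dots,e^{J_t^d})$ with a constant $\rho$.
It also includes every drift allowed in Theorem 2.9 of \cite{gr}. Indeed, such a drift is Lipschitz in $x$ and obeys
$|\zeta(x,v)-\zeta(x,I)|\le C(1+|v|^2)$, so \eqref{diss} at $v=I$ implies \eqref{diss} with $\xi=4$.
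The memory of the volatility is measured by
$$
\bar r(u):=\sup_{v\ge u}\int_0^\infty|K(y)|\,|K(y+v)|\,dy,\qquad\Lambda(t):=e+\int_0^t\bar r(u)\,du.
$$

\begin{theorem}\label{rate}
Under Assumption \ref{gauss},
$$
\Delta(t)\le C\exp\left(-c\,\frac{t\log\Lambda(t)}{\Lambda(t)}\right),\qquad t\ge0.
$$
\end{theorem}

As $\Lambda(t)=o(t)$, the decay is always faster than any power. For one factor with long memory
we can be more precise. For $0<\theta<1$ define, with $\mathrm B$ the beta function,
$$
\kappa_\theta:=\frac{\cos(\pi\theta/2)}{\pi}\,\mathrm B\Big(\frac{1+\theta}2,\frac{1+\theta}2\Big).
$$
This is the capacity of $[0,1]$ for the kernel $|x-y|^{-\theta}$.

\begin{theorem}\label{exact}
Let Assumption \ref{gauss} hold with $q=1$. Suppose that $u^{3/2-H}K(u)$ has a non-zero limit as
$u\to\infty$, where $1/2<H<1$. Put $\theta:=2-2H$ and $r(u):=E[J_0J_u]$, so that $r(u)\sim cu^{-\theta}$.
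\begin{itemize}
\item[(a)] We have
\begin{equation}\label{constant}
\limsup_{t\to\infty}\frac{r(t)}{r(0)\log t}\,\log\Delta(t)\le-(1-\theta)\kappa_\theta .
\end{equation}
\item[(b)] Let $d=1$ and let $\zeta(\cdot,v)$ be Lipschitz. Suppose that there are $x_-<x_+$ and $\eta>0$ such that
$\pm\zeta(x,v)\ge\eta$ whenever $|x-x_\pm|\le\eta$ and $|v|\le\eta$. Let $\Delta_\pm$ correspond to
$L_0=x_\pm$. Then, whatever the correlation process $\rho$,
$$
\lim_{t\to\infty}\frac{r(t)}{r(0)\log t}\,\log\max\{\Delta_-(t),\Delta_+(t)\}=-(1-\theta)\kappa_\theta .
$$
\end{itemize}
\end{theorem}

In (b) the Lipschitz constant is taken uniform in $v$.

\begin{example}{\rm
Let $J$ be a fractional Ornstein--Uhlenbeck process of Hurst index $H\ne1/2$. Its kernel is asymptotic
to a multiple of $u^{H-3/2}$. In the rough case $H<1/2$ of \cite{gjr}, $\Lambda$ is bounded and
$\Delta(t)\le Ce^{-ct}$. The same holds for the ordinary Ornstein--Uhlenbeck process. One cannot beat
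exponential decay in general, because for $\zeta=-x$ two solutions differ by a constant times $e^{-t}$.
In the case $H>1/2$ of \cite{cr}, the decay is $\exp(-ct^{2-2H}\log t)$ or faster. The constant
in \eqref{constant} is attained, for instance, by $\zeta(x,v)=-x+2\tanh x-v^2/2$.}
\end{example}

\begin{remark}{\rm
We do not obtain rates when $\gamma<1$ or when \eqref{lip} fails. The optimal constant is identified
only in the setting of Theorem \ref{exact}.}
\end{remark}

\section{Coupling constructions}\label{coupling}

\subsection{Markov processes in random environments}

In this subsection $(\Omega_0,P_0)$ may be any standard probability space carrying a group $\Theta_t$ of
measure-preserving maps, with $\Theta_1$ ergodic.

\begin{assumption}\label{abstract}
The probability kernels $Q^\omega_{s,t}(x,\cdot)$ on $\R^d$, $s<t$, are measurable in $(\omega,x)$.
For each $s,t,u$ we have $Q^\omega_{s+u,t+u}=Q^{\Theta_u\omega}_{s,t}$ a.s. For almost all $\omega$ the
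Chapman--Kolmogorov equations hold, every $Q^\omega_{s,t}(x,\cdot)$ is equivalent to Lebesgue measure, and
$x\mapsto Q^\omega_{s,t}(x,\cdot)$ is continuous in total variation.
\end{assumption}

Let $\mathcal M$ be the set of probabilities on $\R^d\times\Omega_0$ with second marginal $P_0$.
For a finite measure $\mu$ whose second marginal is absolutely continuous, let $\mu\sS_t$ be the image of
$\mu(dx,d\omega)Q^\omega_{0,t}(x,dy)$ under $(x,\omega,y)\mapsto(y,\Theta_t\omega)$. This defines a
semigroup of positive, mass-preserving contractions that leaves $\mathcal M$ invariant.

\begin{theorem}\label{foguel}
Let Assumption \ref{abstract} hold. Suppose that $\limsup_{t\to\infty}\mu\sS_t(\mathcal X\times\Omega_0)>0$ for
some $\mu\in\mathcal M$ and some closed ball $\mathcal X$. Then, almost surely,
$\|Q_{0,t}(x,\cdot)-Q_{0,t}(x',\cdot)\|\to0$ for all $x,x'$. Furthermore, there is an invariant
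$\mu_\sharp\in\mathcal M$ with $\|\mu'\sS_t-\mu_\sharp\|\to0$ for all $\mu'\in\mathcal M$.
\end{theorem}

\begin{proof}
\emph{Loss of memory.} Define the monotone limit
$$
D_s(x,x'):=\lim_{u\to\infty}\tfrac12\|Q_{s,u}(x,\cdot)-Q_{s,u}(x',\cdot)\|.
$$
It is continuous in $(x,x')$ and vanishes on the diagonal. By convexity of the norm,
\begin{equation}\label{convex}
D_s(x,x')\le\int D_t\,d\pi\quad\text{for each coupling $\pi$ of $Q_{s,t}(x,\cdot)$ and $Q_{s,t}(x',\cdot)$.}
\end{equation}
Let $\lambda:=Q_{s,s+1}(x,\cdot)\wedge Q_{s,s+1}(x',\cdot)$. The product coupling dominates
$\lambda\otimes\lambda$. Replacing this part by $\lambda(\R^d)$ times the image of $\lambda$ on the
diagonal gives another coupling. Hence, with $G_s(x,x'):=\iint D_{s+1}\,d\lambda\,d\lambda$,
\begin{equation}\label{gain}
D_s(x,x')+G_s(x,x')\le\iint D_{s+1}(y,y')\,Q_{s,s+1}(x,dy)\,Q_{s,s+1}(x',dy').
\end{equation}
The function $G_s$ is continuous. Put $g_s:=\min_{\mathcal X\times\mathcal X}G_s$, a random variable whose law
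does not depend on $s$.

Disintegrate $\mu=\mu^\omega(dx)P_0(d\omega)$ and set $\mu_t:=\mu^\omega Q^\omega_{0,t}$. By \eqref{convex},
$e(t):=E\iint D_t\,d\mu_t\,d\mu_t$ is non-decreasing, and it is at most $1$. By \eqref{gain},
$$
E[g_t\,\mu_t(\mathcal X)^2]\le e(t+1)-e(t)\to0.
$$
If $g_0>0$ a.s., this forces $\mu_t(\mathcal X)\to0$ in probability, contrary to the hypothesis. So
$g_0=0$ with positive probability. On that event $D_1\equiv0$, because $\lambda$ is equivalent to Lebesgue measure
and $D_1$ is continuous.

The events $\{D_s\equiv0\}$ decrease in $s$ by \eqref{convex}, and they have equal probabilities. They are
therefore invariant up to null sets, and ergodicity gives $D_0\equiv0$ a.s. This is the first claim.
By dominated convergence it implies
\begin{equation}\label{merge}
\|\mu'\sS_t-\mu''\sS_t\|\to0,\qquad\mu',\mu''\in\mathcal M.
\end{equation}

\emph{The invariant law.} Choose $t_j\to\infty$ with $\mu\sS_{t_j}(\mathcal X\times\Omega_0)\ge\eps>0$.
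Let $\nu$ be the standard Gaussian law, and let $f_j$ be the density of $\mu\sS_{t_j+1}$ with respect to
$\nu\otimes P_0$. Koml\'os' theorem \cite{komlos} says that an $L^1$-bounded sequence has a subsequence whose
Ces\`aro means converge a.e.\ to an integrable function. So we may assume
$\bar f_n:=n^{-1}\sum_{j\le n}f_j\to f\in L^1$ a.e.

We check that $f\ne0$. Let $p^\omega(x,\cdot)$ be the $\nu$-density of $Q^\omega_{-1,0}(x,\cdot)$. By Dini's theorem,
$$
k_N:=\sup_{x\in\mathcal X}\int(p^\omega(x,y)-N)^+\nu(dy)\downarrow0\quad\text{a.s.},\qquad N\to\infty.
$$
Each $\bar f_n$ dominates a function $f^\circ(y,\omega)=\int_{\mathcal X}p^\omega(x,y)\tilde\mu^\omega(dx)$ of
integral at least $\eps$, where the $\tilde\mu^\omega$ are probabilities. Jensen's inequality gives
$\int(f^\circ-N)^+\le Ek_N$. Thus $\int\bar f_n\wedge N\ge\eps-Ek_N\ge\eps/2$ for a large $N$ and all $n$.
Bounded convergence yields $\int f\ge\eps/2$.

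Fix $s>0$ and identify measures with their densities. By \eqref{merge}, $\|\bar f_n\sS_s-\bar f_n\|\to0$.
Also $(\bar f_n\wedge f)\sS_s\le\bar f_n\sS_s$, and the left side tends to $f\sS_s$ in $L^1$. Passing to an a.e.\
convergent subsequence gives $f\sS_s\le f$. The masses agree, so $f\sS_s=f$.
The second marginal of $f$ is invariant and absolutely continuous, hence a multiple of $P_0$.
Normalizing $f$ gives $\mu_\sharp\in\mathcal M$, and \eqref{merge} completes the proof.
\end{proof}

\subsection{Counting coupling attempts}

In the next lemma, $E_k$ should be read as the event that two chains have not met by step $k$.

\begin{lemma}\label{count}
Let $U_k\ge1$, $a_k\ge0$ and the decreasing events $E_k$ be adapted to a filtration $(\cH_k)$.
Let $\alpha,\ell,A>0$, $C_0\ge1$ and $0<p<1$ be constants such that
\begin{align}
E[U_{k+1}\mid\cH_k]&\le e^{-2\alpha\ell}U_k+C_0e^{4a_k},\label{c1}\\
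P(E_{k+1}\mid\cH_k)&\le1-p\quad\text{on }\{a_k\le A,\ U_k\le e^{\alpha\ell}\}.\label{c2}
\end{align}
If $0<\eps\le1/4$ and $\eps\alpha\ell\ge2(2+\log(2C_0))$, then
\begin{equation}\label{four}
\begin{aligned}
P(E_n)\le{}&(1+EU_0)e^{-n}+e^{-\eps pn}+P\Big(\frac1n\sum_{k<n}a_k>\frac{\eps\alpha\ell}8\Big)\\
&+P\big(\#\{k<n:a_k>A\}\ge(1-2\eps)n\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $e_k:=\log U_{k+1}-\log(e^{-2\alpha\ell}U_k+C_0e^{4a_k})$. By \eqref{c1}, $E\exp(\sum_{k<n}e_k)\le1$. Moreover,
\begin{align*}
\log U_{k+1}&\le(\log U_k-2\alpha\ell)^++4a_k+\log(2C_0)+e_k\\
&\le\log U_k-\alpha\ell\,1_{\{U_k>e^{\alpha\ell}\}}+4a_k+\log(2C_0)+e_k .
\end{align*}
Outside an event of probability at most $(1+EU_0)e^{-n}$, both $\log U_0$ and $\sum_{k<n}e_k$ are at most $n$.
Suppose that, in addition, neither of the last two events in \eqref{four} occurs. Summing over $k$ gives
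$\#\{k<n:U_k>e^{\alpha\ell}\}\le\eps n$, and hence
$$
N_n:=\#\{k<n:a_k\le A,\ U_k\le e^{\alpha\ell}\}\ge\eps n.
$$
By \eqref{c2}, $1_{E_k}(1-p)^{-N_k}$ is a supermartingale. Therefore $P(E_n,\,N_n\ge\eps n)\le e^{-\eps pn}$.
\end{proof}

\section{Proofs in continuous time}\label{proofs}

\subsection{The alternative}

\begin{lemma}\label{kernels}
For almost every $\omega$, equation \eqref{sde} with frozen $B=\omega$, started at any time $s$ from any point $x$, has a
non-explosive weak solution, unique in law. Its kernels satisfy Assumption \ref{abstract}, and $Q_{s,t}$ is
$\cG_t$-measurable.
\end{lemma}

\begin{proof}
Let $Y^x_t:=x+Z_t-Z_s+\int_s^t\Sigma_u\,dW_u$, and let $\mathcal E^x$ be the stochastic exponential of
$\int_s^\cdot\langle\Sigma_u^{-1}\zeta(Y^x_u,V_u),dW_u\rangle$. Apply Girsanov's theorem up to the exit times of
balls. It gives a solution $X$ up to an explosion time $\tau_\infty$, unique in law and Markov, with
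\begin{equation}\label{girs}
E^\omega[\phi(X_t);\,t<\tau_\infty]=E^\omega[\phi(Y^x_t)\mathcal E^x_t]
\end{equation}
for bounded measurable $\phi$. Here $E^\omega$ is expectation for frozen $\omega$.

The change of measure is adapted and affects only $W$. So, when $\omega$ is integrated out, $(B,W)$ is a Brownian motion in a filtration to
which $X$ is adapted, and It\^o's formula applies with both stochastic integrals. By Assumption \ref{drift},
the drift of $\log(1+|X|^2)$ is bounded above by a locally bounded function of $V$. Thus $\tau_\infty=\infty$ a.s.\ for each
fixed $(s,x)$. By Fubini's theorem, for almost all $\omega$ this holds for all rational $s$ and Lebesgue-almost all $x$.
The laws in \eqref{girs} are absolutely continuous, so the Markov property at rational times decreasing to $s$ extends
non-explosion to all $(s,x)$.

Formula \eqref{girs} yields the measurability and shift properties. As $\mathcal E_t^x>0$ and $Y^x_t$ is a
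non-degenerate Gaussian vector, it also yields equivalence to Lebesgue measure. Finally, as $h\downarrow0$,
$$
\|Q_{s,s+h}(x,\cdot)-\cL(Y^x_{s+h}\mid\omega)\|\le2E^\omega(1-\mathcal E^x_{s+h})^+\to0
$$
locally uniformly in $x$, since $\zeta$ is locally bounded. So $x\mapsto Q_{s,t}(x,\cdot)$ is a locally uniform limit of the
maps $x\mapsto\cL(Y^x_{s+h}\mid\omega)Q_{s+h,t}$, which are continuous in total variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
The Wiener shift $\Theta_1$ is ergodic, and $\cL(L_t,\mathbf B_t)=\cL(L_0,\mathbf B_0)\sS_t$. If (II) fails,
Theorem \ref{foguel} gives (I). Clearly (I) excludes (II).
\end{proof}

\subsection{Moment conditions}

\begin{proof}[Proof of Theorem \ref{moments}]
Take $L_0=0$ and suppose that (II) holds. Put $U:=1+|L|^2$ and $p:=(1+\gamma)/2>0$. By \eqref{diss}, the drift of
$U$ is at most $f_t-aU_t^p$, where $a>0$ and $f_t:=C(1+|V_t|^\xi)$. The function
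$\psi(y):=\int_1^yu^{-p}du$ is increasing, concave and non-negative on $[1,\infty)$.
On $[n,n+1]$ let $A_t:=\int_n^tf_s\,ds$. Then
\begin{equation}\label{dom}
E\int_n^{n+1}(1+A_t)^{-p}f_t\,dt=E\psi(1+CF_0)<\infty .
\end{equation}
Finiteness follows from \eqref{mom} if $\gamma\le1$, and from the boundedness of $\psi$ if $\gamma>1$.

We apply It\^o's formula to $\psi(U_t+A_t)$, rather than to $\psi(U_t)$. The second-order term is non-positive. After
localization and Fatou's lemma,
\begin{equation}\label{step}
E\psi(U_{n+1})+aE\int_n^{n+1}\Big(\frac{U_t}{U_t+A_t}\Big)^pdt\le E\psi(U_n)+2E\int_n^{n+1}\frac{f_t\,dt}{(U_t+A_t)^p}.
\end{equation}
All terms are finite, by induction and \eqref{dom}.

The law of $(A_{n+u},f_{n+u})_{0\le u\le1}$ does not depend on $n$, while $U_t\to\infty$ in probability. Hence the expected
integral on the left of \eqref{step} tends to $1$. For any $R\ge1$, the one on the right is at most
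$$
E\int_0^1(R+A_t)^{-p}f_t\,dt+E\int_n^{n+1}1_{\{U_t\le R\}}(1+A_t)^{-p}f_t\,dt .
$$
The second term tends to $0$ as $n\to\infty$, by \eqref{dom} and uniform integrability. The first tends to $0$ as
$R\to\infty$, by dominated convergence. Thus $E\psi(U_{n+1})\le E\psi(U_n)-a/2$ for all large $n$. This contradicts
$\psi\ge0$, so (I) holds by Theorem \ref{alt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Condition \eqref{diss} follows from $|x|(1+|x|)^\gamma\ge|x|^{1+\gamma}/2-1$. It remains to exclude (I) when \eqref{mom} fails.
Freeze $\omega$ and start a solution $X$ at time $-n-1$ from any point. Put $U:=1+|X|$ and $f:=1+|V|^\xi\ge V^2$.
Tanaka's formula gives
$$
dU=(3f/U-U^\gamma)\,dt+\operatorname{sgn}(X)\,\Sigma\,dW+dl,\qquad\Sigma^2=V^2,
$$
with $l$ non-decreasing. By It\^o's formula and Jensen's inequality, $u(t):=E^\omega[1/U_t]$ satisfies
$du\le(u-2fu^3)\,dt$. Hence $d(u^{-2})\ge(4f-2u^{-2})\,dt$, so $u(-n)\le2F_{-n-1}^{-1/2}$. For $\eps>0$ and
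$y_n:=\eps F_{-n-1}^{1/2}$ we obtain
\begin{equation}\label{push}
P^\omega(U_{-n}<y_n)\le2\eps .
\end{equation}

Now let $\psi(y):=1+\int_1^yz^{-\gamma}dz$, and note that $y^{1-\gamma}\le2\psi(y)$ for $y\ge1$. The process
$S_t:=\psi(U_t)+t+n$, $t\ge-n$, has drift at least $\frac52fU^{-1-\gamma}$. Its quadratic variation grows at rate at most
$fU^{-2\gamma}$. So the drift of $1/S$ is at most $S^{-2}fU^{-1-\gamma}(U^{1-\gamma}/S-\frac52)\le0$, and $1/S$ is a bounded
supermartingale. Together with \eqref{push} this gives, uniformly in the starting point,
\begin{equation}\label{far}
P^\omega(U_0\le R)\le2\eps+\frac{\psi(R)+n}{\psi(1\vee y_n)},\qquad R\ge1.
\end{equation}
If \eqref{mom} fails then $E\psi(1\vee y_0)=\infty$. The Borel--Cantelli lemma, applied along an arithmetic progression, gives
$\limsup_n\psi(1\vee y_n)/n=\infty$ a.s.

An invariant law $\pi^\omega(dx)P_0(d\omega)$ would satisfy $\pi^\omega=\pi^{\Theta_{-n-1}\omega}Q^\omega_{-n-1,0}$ a.s.\ for all $n$.
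By \eqref{far}, $\pi^\omega$ would give mass at most $2\eps$ to every compact set, which is impossible for $\eps<1/2$.
\end{proof}

\subsection{Upper bounds for the rate}

From now on Assumption \ref{gauss} holds. Since $E|V_0|^4<\infty$, we are in case (I). We use the following facts on
centred Gaussian measures, see \cite{lifshits} for the first three and \cite{royen} for the last. Here $\|h\|_2$ is the
Cameron--Martin norm and $\Phi$ is the standard normal distribution function.
\begin{itemize}
\item[(G1)] The supremum of a bounded centred Gaussian family with variances at most $\sigma^2$ exceeds its mean by $x$ with probability at most
$e^{-x^2/(2\sigma^2)}$.
\item[(G2)] If $S$ is symmetric, then $P(S+h)\ge e^{-\|h\|_2^2/2}P(S)$.
\item[(G3)] If $P(S)=\Phi(a)$, then $P(S+\{\|h\|_2\le x\})\ge\Phi(a+x)$.
\item[(G4)] If $S,S'$ are closed, convex and symmetric, then $P(S\cap S')\ge P(S)P(S')$.
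\end{itemize}
Set $K=0$ on $(-\infty,0)$, and for an interval $I$ put $J^I_s:=\int_IK(s-u)\,dB_u$. The variances of $J^I$ and of its increments
are dominated by those of $J$. Dudley's entropy bound therefore gives continuous versions with
\begin{equation}\label{dudley}
E\sup_{z\le s\le z+\ell}|J^I_s|\le C\sqrt{\log\ell},\qquad\ell\ge2,
\end{equation}
uniformly in $I$ and $z$.

The plan is to couple two solutions during a short upward spike of the volatility. The next lemma shows that a high spike
suffices, and the one after it estimates the probability of such a spike.

\begin{lemma}\label{tv}
For $0<\tau\le1\le T$ there is $C_{T,\tau}$ such that
$$
\|Q_{s,s+T}(x,\cdot)-Q_{s,s+T}(x',\cdot)\|\le C_{T,\tau}(1+|x-x'|)\sup_{s+T-\tau\le u\le s+T}|\Sigma_u^{-1}|.
$$
\end{lemma}

\begin{proof}
Put $s':=s+T-\tau$. On $[s,s']$, glue the two solutions along the common driving term $\int\Sigma\,dW$. By \eqref{lip} and
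Gronwall's lemma, their positions $y,y'$ at time $s'$ satisfy $1+|y-y'|\le e^{CT}(1+|x-x'|)$.

On $[s',s'+\tau]$ we couple by a change of measure, in the spirit of \cite{atw}. Let $X$ be the solution from $y$ and put
$\hat X_u:=X_u+(1-(u-s')/\tau)(y'-y)$. This process starts from $y'$ and ends at $X_{s'+\tau}$. It solves the equation with an
additional adapted drift of norm at most $(C+1/\tau)(1+|y-y'|)$. Girsanov's theorem and Pinsker's inequality give
$$
\|Q_{s',s'+\tau}(y,\cdot)-Q_{s',s'+\tau}(y',\cdot)\|\le\sqrt\tau\,(C+1/\tau)(1+|y-y'|)\sup_{s'\le u\le s'+\tau}|\Sigma_u^{-1}|.
$$
Integrating over $(y,y')$ finishes the proof.
\end{proof}

Let $\mathbf 1:=(1,\dots,1)^*\in\R^q$ and $\chi:=\langle\mathbf 1,\Gamma^{-1}\mathbf 1\rangle$. For $q=1$ we have $\chi=1/r(0)$.

\begin{lemma}\label{spike}
For each $\delta>0$ there are $0<\tau\le1\le T$ such that, for every $C_1\ge0$, some $c>0$ and all $A\ge0$,
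$$
P\Big(\min_i(J_s^{(0,\infty)})^i\ge A+C_1\text{ for all }s\in[T-\tau,T]\Big)\ge c\,e^{-(1+\delta)\chi A^2/2}.
$$
\end{lemma}

\begin{proof}
Let $\Gamma_T:=\int_0^TKK^*$, so that $\chi_T:=\langle\mathbf 1,\Gamma_T^{-1}\mathbf 1\rangle\to\chi$. The shift of $B$ with derivative
$K(T-u)^*\Gamma_T^{-1}\mathbf 1$ on $[0,T]$ has squared norm $\chi_T$. It moves $J^{(0,\infty)}$ by a continuous function $\phi$ with
$\phi(T)=\mathbf 1$. Choose $T$ large and then $\tau$ small, so that $\lambda:=\min_i\min_{[T-\tau,T]}\phi^i>0$ and
$\chi_T/\lambda^2<(1+\delta)\chi$. By \eqref{dudley}, the symmetric event $\{\sup_{[T-\tau,T]}|J^{(0,\infty)}|\le C\}$ has probability
at least $1/2$ for some $C$. Apply (G2) to this event and to $(A+C_1+C)/\lambda$ times the above shift.
\end{proof}

\paragraph{The coupled chain.}
Fix $\delta>0$, take $T,\tau$ from Lemma \ref{spike}, and let $\ell\ge2T$. Put $n:=\lfloor t/\ell\rfloor$, $t_k:=k\ell$ and
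$s_k:=t_{k+1}-T$. On the block $[t_k,t_{k+1}]$ consider the predicted log-volatility $\hat J^k_s:=J_s^{(-\infty,t_k]}$, and define
$$
b_k:=\sup_{s,i}\,(\hat J^{k,i}_s)^+,\qquad a_k:=2b_k-\inf_{s,j}\hat J^{k,j}_s ,
$$
where $s$ runs over the block. These variables are $\cG_{t_k}$-measurable, and $0\le b_k\le a_k$.

Let $X_0=L_0$. Given $\omega$, let $X'_0$ be independent of $X_0$ with law $Q_{-s,0}(0,\cdot)$, where $s>0$ is arbitrary.
Move the pair $(X,X')$ through the times $t_0,s_0,t_1,s_1,\dots$, using at each step the maximal coupling of the two kernels.
Let $\cH_k$ (respectively $\cH_k'$) be generated by $\cG_{t_k}$ (respectively $\cG_{s_k}$) and the positions up to that time.
The kernels are adapted, so later increments of $B$ are independent of these $\sigma$-fields. Put
$$
U_k:=1+|X_{t_k}|^2+|X'_{t_k}|^2,\qquad E_k:=\{X_{t_k}\ne X'_{t_k}\}.
$$
The law of $(X'_{t_n},\mathbf B_{t_n})$ tends to $\mu_\sharp$ as $s\to\infty$, and $\Delta$ is non-increasing. Consequently,
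\begin{equation}\label{reduce}
\Delta(t)\le2\sup_{s>0}P(E_n).
\end{equation}

\begin{lemma}\label{block}
We have $\sup_sEU_0<\infty$, and \eqref{c1} holds. For every $A>0$, \eqref{c2} holds with
$p=c_\delta e^{-(1+\delta)\chi A^2/2}$. The constants $C_0$ and $c_\delta$ do not depend on $\ell$, $s$ or $A$.
\end{lemma}

\begin{proof}
It\^o's formula and \eqref{diss} give, for $z<u$,
$$
E\Big[\int|y|^2Q_{z,u}(x,dy)\,\Big|\,\cG_z\Big]\le e^{-2\alpha(u-z)}|x|^2
+C\int_z^ue^{-2\alpha(u-v)}\big(1+E[|V_v|^4\mid\cG_z]\big)dv .
$$
This bounds $EU_0$. On the $k$th block, $J-\hat J^k$ is independent of $\cG_{t_k}$ and Gaussian with bounded variance, so
$E[|V_v|^4\mid\cG_{t_k}]\le Ce^{4b_k}$. This proves \eqref{c1}.

Now work on $\{a_k\le A,\ U_k\le e^{\alpha\ell}\}$. As $s_k-t_k\ge\ell/2$, the same estimate gives
$E[|X_{s_k}|^2+|X'_{s_k}|^2\mid\cH_k]\le Ce^{4b_k}$. On the window $[t_{k+1}-\tau,t_{k+1}]$ write
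$$
J=\hat J^k+J^{(t_k,s_k]}+J^{(s_k,\infty)}.
$$
By Markov's inequality and \eqref{dudley}, there is $C_2$ such that the $\cH_k'$-measurable event
$$
1+|X_{s_k}-X'_{s_k}|\le C_2e^{2b_k},\qquad|J^{(t_k,s_k]}|\le C_2\text{ on the window},
$$
has probability at least $1/2$ given $\cH_k$. Independently of $\cH_k'$, all coordinates of $J^{(s_k,\infty)}$ are at least $A+C_1$ on the window,
with the probability bounded below in Lemma \ref{spike}. When both events occur, on the window
$$
\min_jJ^j\ge(2b_k-a_k)-C_2+A+C_1\ge2b_k+C_1-C_2 .
$$
The bound of Lemma \ref{tv} for the step from $s_k$ to $t_{k+1}$ is then at most $CC_{T,\tau}C_2e^{C_2-C_1}$. This is at most $1$ for a large
constant $C_1$, and then the maximal coupling succeeds with conditional probability at least $1/2$.
\end{proof}

It remains to estimate the last two terms of \eqref{four}. Observe that $a_k$ is the supremum of the centred Gaussian variables
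\begin{equation}\label{family}
Y_k=2\iota\,\hat J^{k,i}_s-\hat J^{k,j}_{s'},\qquad\iota\in\{0,1\},\quad i,j\le q,\quad s,s'\in[t_k,t_{k+1}].
\end{equation}
Let $c_{|k-l|}$ be the supremum of $|\operatorname{Cov}(Y_k,Y_l)|$ over all such choices. Then
\begin{equation}\label{cov}
c_j\le9\bar r((j-1)^+\ell).
\end{equation}
For weights $w_k\ge0$, the sum $\sum w_ka_k$ is the supremum of the variables $\sum w_kY_k$. So (G1) and \eqref{dudley} give
\begin{equation}\label{conc}
P\Big(\sum_{k<n}w_ka_k\ge C\sqrt{\log\ell}\sum_{k<n}w_k+x\Big)\le e^{-x^2/(2\sigma^2)},\qquad
\sigma^2:=\sum_{k,l<n}w_kw_lc_{|k-l|}.
\end{equation}
For $w_k=1/n$ and $t\ge\ell$, \eqref{cov} yields
\begin{equation}\label{var}
\sigma^2\le C(\ell+\Lambda(t))/t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{rate}]
We combine \eqref{reduce} and \eqref{four}, with $\delta=1$ and $\eps=1/4$. The last event in \eqref{four} implies
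$n^{-1}\sum a_k\ge A/2$.

If $\Lambda$ is bounded, take a large constant $\ell$ and then a large constant $A$. By \eqref{conc} and \eqref{var}, all four
terms are $O(e^{-ct})$.

If $\Lambda$ is unbounded, let $t$ be large and take $\ell=\log\Lambda(t)$ and $A^2=\ell/(2\chi)$. Then $p=c\Lambda(t)^{-1/2}$,
$n\sim t/\ell$ and $\sqrt{\log\ell}=o(A)$. The four terms are at most
$$
Ce^{-ct/\ell},\qquad e^{-ct/(\ell\sqrt{\Lambda(t)})},\qquad e^{-ct\ell^2/\Lambda(t)},\qquad e^{-ct\ell/\Lambda(t)} .
$$
The last one dominates, and it is the asserted bound.
\end{proof}

For the sharp constant we need the equilibrium density
$g_*(y):=(y(1-y))^{(\theta-1)/2}/\mathrm B(\frac{1+\theta}2,\frac{1+\theta}2)$ on $(0,1)$. It satisfies the classical identity
\begin{equation}\label{riesz}
\int_0^1|x-y|^{-\theta}g_*(y)\,dy=1/\kappa_\theta,\qquad x\in[0,1],
\end{equation}
see \cite[Chapter II]{landkof}.

\begin{proof}[Proof of Theorem \ref{exact}(a)]
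Scaling and dominated convergence give $r(u)\sim cu^{-\theta}$ and $\bar r(u)\le Cu^{-\theta}$. Hence $\Lambda(t)\asymp t^{1-\theta}$.
Fix small $\delta,\eps>0$ and a continuous probability density $g$ on $[0,1]$. Take
$$
\ell=\log t,\qquad A^2=\frac{2r(0)(1-\theta-\delta)}{1+\delta}\log t,\qquad\text{so that}\quad p=c_\delta t^{\theta+\delta-1}.
$$
By \eqref{conc} and \eqref{var}, the first three terms of \eqref{four} are $O(\exp(-ct^\theta\log^2t))$, which is negligible.

For the fourth we use $w_k=g(k/n)/n$. Let $s$ lie in block $k$ and $s'$ in block $l$, where $l-k\ge\eps'n$ for a fixed $\eps'>0$. Then
$$
\operatorname{Cov}(\hat J^k_s,\hat J^l_{s'})=r(s'-s)-\int_{t_k}^sK(s-u)K(s'-u)^*du=r((l-k)\ell)+o(r(t))
$$
uniformly, because the integral is $O(\sqrt\ell\,t^{H-3/2})$ and $H-3/2<-\theta$. The coefficients in \eqref{family} add up to
$2\iota-1=\pm1$. By bilinearity, $c_j=r(j\ell)+o(r(t))$ uniformly for $\eps'n\le j<n$. By \eqref{cov}, the pairs with $|k-l|<\eps'n$
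contribute at most $C(1/n+(\eps')^{1-\theta}t^{-\theta})$ to $\sigma^2$. Letting $\eps'\to0$, we find
$$
\limsup_{t\to\infty}\frac{\sigma^2}{r(t)}\le\mathcal J(g):=\iint|x-y|^{-\theta}g(x)g(y)\,dx\,dy .
$$
The last event in \eqref{four} implies $\sum w_ka_k\ge A(1-2\eps\max g-o(1))$. Since $\sqrt{\log\ell}=o(A)$, \eqref{conc} shows that
the left side of \eqref{constant} is at most
$$
-\frac{1-\theta-\delta}{1+\delta}\cdot\frac{(1-2\eps\max g)^2}{\mathcal J(g)} .
$$
Let $\delta,\eps\to0$. Then take $g$ proportional to $g_*\wedge N$ and let $N\to\infty$. By monotone convergence and \eqref{riesz},
$\mathcal J(g)\to1/\kappa_\theta$.
\end{proof}

\subsection{The matching lower bound}

\begin{proof}[Proof of Theorem \ref{exact}(b)]
In view of (a), only a lower bound is needed. As $\Delta_\pm$ are non-increasing, we may take $t$ to be a large integer.
For a path $M$ write
$$
[M]:=\max_{0\le j<t}\ \sup_{0\le u\le1}|M_{j+u}-M_j|.
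$$

\emph{Step 1: reduction to a confinement event.} Let $N:=\int_0^\cdot\Sigma\,dW$ and
$$
\mathcal C:=\Big\{\sup_{[0,t]}|V|\le\eta,\ [Z+N]\le\eta/4\Big\}.
$$
Drive the solutions $L^\pm$ started from $x_\pm$ by the same noise, so that $L^-\le L^+$.
If $L^+$ crosses $[x_+-\eta,x_+]$ downwards in time $u$ while $|V|\le\eta$, then $Z+N$ decreases by at least $\eta(1+u)$.
On $\mathcal C$ it changes by at most $\eta(u+3)/4$, so no crossing occurs. The same argument applies to $L^-$.
The intervals $[x_\pm-\eta,x_\pm+\eta]$ are disjoint. With $x_0:=(x_-+x_+)/2$ we therefore get
\begin{equation}\label{lower}
\max\{\Delta_-(t),\Delta_+(t)\}\ge P(L^+_t>x_0)-P(L^-_t>x_0)=P(L^-_t\le x_0<L^+_t)\ge P(\mathcal C).
\end{equation}

\emph{Step 2: making the volatility small.} Fix $0<\delta<\theta$ and put
$$
b^2:=2r(0)(1-\theta+\delta)\log t,\qquad\lambda:=\frac{(1+2\delta)b\kappa_\theta}{r(t)},\qquad
\dot h(u):=-\lambda\int_0^1K(ty-u)^*g_*(y)\,dy .
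$$
Shifting $B$ by $h$ moves $J_{tx}$ by $-\lambda\int_0^1r(t(x-y))g_*(y)\,dy$. We have $|r(u)|\le C|u|^{-\theta}$, and $g_*\in L^p$ for
some $p>1/(1-\theta)$. By H\"older's inequality the part of the integral near $y=x$ is uniformly small relative to $r(t)$. So
\eqref{riesz} shows that the integral is $(1+o(1))r(t)/\kappa_\theta$, uniformly in $x\in[0,1]$. Thus $J$ is lowered by at least
$(1+\delta)b$ on $[0,t]$, and
\begin{equation}\label{cost}
\|h\|_2^2=(1+o(1))(1+2\delta)^2b^2\kappa_\theta/r(t).
\end{equation}
Moreover, $\int_j^{j+1}|K(z-u)|\,du\le C(1+|z-j|)^{H-3/2}\le C|z-j|^{-\theta}$. Using \eqref{riesz} again,
\begin{equation}\label{local}
\int_j^{j+1}|\dot h(u)|\,du\le Cb,\qquad0\le j<t.
\end{equation}

Let $\tilde P$ be the law under which $\tilde B:=B-h$ is a Brownian motion. Define $\tilde J$ from $\tilde B$ as in \eqref{frac}, and
let $S:=\{\sup_{[0,t]}|\tilde J|\le b\}$. By (G4) and (G1),
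\begin{equation}\label{ball}
\tilde P(S)\ge\big(1-e^{-(b-C)^2/(2r(0))}\big)^t\ge\exp(-t^{\theta-\delta+o(1)}).
\end{equation}
On $S$ we have $|V|\le\bar v:=Ce^{-\delta b}$ throughout $[0,t]$. Note that $\bar v$ tends to $0$ faster than any power of $1/\log t$.
Put $\tilde Z:=\int_0^\cdot V\rho\,d\tilde B$. By \eqref{local}, $[Z-\tilde Z]\le C\bar vb\le\eta/12$ on $S$.

\emph{Step 3: the fluctuations of $\tilde Z$.} For a continuous path $w$ on a compact interval, with $w(0)=0$, let
$$
\mathcal I(w):=\inf\Big\{\tfrac12\int\dot\psi^2:\ \psi(0)=0,\ \sup|w+\psi|\le\eta/12\Big\}.
$$
Let $w$ be a Brownian motion on $[0,\bar v^2]$ and write $P(\sup|w|\le\eta/12)=\Phi(a)$. For large $t$ we have $1-\Phi(a)\le t^{-2}$
and $a\ge\sqrt{2\log t}$. By (G3), $P(\mathcal I(w)>x)\le1-\Phi(a+\sqrt{2x})\le e^{-x}/t$. Hence $Ee^{\mathcal I(w)/2}\le1+1/t$.

By the Dambis--Dubins--Schwarz theorem, $\tilde Z_{j+u}-\tilde Z_j=w^j(\sigma_j(u))$ for $0\le u\le1$, where
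$\sigma_j(u):=\int_j^{j+u}|V\rho|^2$ and $w^j$ is a $\tilde P$-Brownian motion independent of $\cG_j$. Let $\mathcal I_j$ be the value of
$\mathcal I$ at the restriction of $w^j$ to $[0,\sigma_j(1)\wedge\bar v^2]$. It is $\cG_{j+1}$-measurable. Restriction cannot increase
$\mathcal I$, so $\tilde E[e^{\mathcal I_j/2}\mid\cG_j]\le1+1/t$. It follows that
$$
\tilde P\Big(\sum_{j<t}\mathcal I_j>t^\theta\Big)\le e^{1-t^\theta/2}.
$$
We also have $\tilde P(\int\langle\dot h,d\tilde B\rangle>\delta\|h\|_2^2)\le e^{-\delta^2\|h\|_2^2/2}$. By \eqref{cost} and \eqref{ball}, both
probabilities are $o(\tilde P(S))$. Remove these two events from $S$ and call the result $S'$. On $S'$ we have
$dP_0/d\tilde P\ge\exp(-(\frac12+\delta)\|h\|_2^2)$, so
\begin{equation}\label{sprime}
P_0(S')\ge\exp\big(-(\tfrac12+\delta)\|h\|_2^2-t^\theta\big).
\end{equation}

\emph{Step 4: compensation by $W$.} Freeze $\omega\in S'$, so that $\sigma_j(1)\le\bar v^2$ for all $j<t$. Choose $\psi_j$ within $1/t$ of the
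infimum $\mathcal I_j$, and define $\Psi$ by $\Psi_0=0$ and $\Psi_{j+u}-\Psi_j=\psi_j(\sigma_j(u))$. Then $[\tilde Z+\Psi]\le\eta/12$.
Since $q=1$, Assumption \ref{gauss} gives $|V\rho|\le C|\Sigma|$. The squared Cameron--Martin norm of $\Psi$, relative to the Gaussian process $N$, is thus
$$
\int_0^t\dot\Psi^2/\Sigma^2\le C\sum_{j<t}\int\dot\psi_j^2\le Ct^\theta .
$$
As $|\Sigma|\le\bar v$, the symmetric event $\{[N]\le\eta/12\}$ has conditional probability at least $1-t\cdot t^{-2}\ge1/2$. By (G2),
$$
P^\omega([N-\Psi]\le\eta/12)\ge\tfrac12e^{-Ct^\theta}.
$$
On this event $Z+N=(Z-\tilde Z)+(\tilde Z+\Psi)+(N-\Psi)$ satisfies $[Z+N]\le\eta/4$, so $\mathcal C$ occurs.
Combining this with \eqref{cost} and \eqref{sprime}, and using $t^\theta=o(\log t/r(t))$,
$$
\liminf_{t\to\infty}\frac{r(t)}{r(0)\log t}\log P(\mathcal C)\ge-(1+2\delta)^3(1-\theta+\delta)\kappa_\theta .
$$
Let $\delta\to0$ and recall \eqref{lower}.
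\end{proof}

\end{document}
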